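\documentclass[a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem,fullpage,parskip}

\newtheorem{thm}[subsection]{Theorem}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{cor}[subsection]{Corollary}
\theoremstyle{definition}
\newtheorem{eg}[subsection]{Example}

\newcommand{\bA}{\mathbb{A}}
\newcommand{\bG}{\mathbb{G}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fj}{\mathfrak{j}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\ov}{\overline}
\newcommand{\wt}{\widetilde}
\newcommand{\sh}{\mathrm{sh}}
\newcommand{\ad}{\mathrm{ad}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Aut}{Aut}
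\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\disc}{disc}
\DeclareMathOperator{\cores}{cor}

\begin{document}

\title{Grothendieck--Serre for homogeneous spaces over Pr\"ufer rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
According to the Grothendieck--Serre conjecture, a torsor under a reductive group scheme over a regular local ring has a section as soon as it has a rational one. The same statement is known over semilocal Pr\"ufer domains, for instance over valuation rings. Over these rings, we extend it from torsors to all homogeneous spaces with connected reductive stabilizers, assuming only that the order of the Weyl group of the stabilizers is invertible. Consequently, over an arbitrary domain, such a homogeneous space with a rational section has sections Zariski locally on a blow-up. The main tool is an approximation theorem along orbits of split tori that is valid over any valued field.
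\end{abstract}

\maketitle

\section{Introduction}

The Grothendieck--Serre conjecture asserts that a torsor $X$ under a reductive group scheme over a regular local ring $R$ with fraction field $K$ satisfies
\[
X(K)\neq\emptyset\quad\Longrightarrow\quad X(R)\neq\emptyset. \tag{$\star$}
\]
Torsors are the homogeneous spaces with trivial stabilizers. Many existence problems ask instead for a section of a homogeneous space with nontrivial stabilizers: reducing a structure group, embedding a torus into a group, or finding an element with prescribed invariants. It is natural to ask whether $(\star)$ persists for them.

For torsors, the basic case is that of a discrete valuation ring. Guo and Liu \cite[Theorem~A.1]{GL23} extended it to semilocal Pr\"ufer domains, and built on this their proof of the conjecture for constant groups. The goal of this article is to prove the Pr\"ufer case for homogeneous spaces.

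\begin{thm}[Theorem~\ref{main}]\label{intro-main}
Let $R$ be a semilocal Pr\"ufer domain with fraction field $K$, let $G$ be a reductive $R$-group scheme, and let $X$ be a homogeneous space under $G$ with connected reductive stabilizers. Assume that the order of the Weyl group of the stabilizers is invertible in $R$. If $X$ has a $K$-point, then it has an $R$-point.
\end{thm}

Here a domain is \emph{Pr\"ufer} if its local rings are valuation rings. Thus the theorem applies to semilocal Dedekind domains and to valuation rings of any rank, in equal or mixed characteristic. We comment on four aspects of it.

$\bullet$ Nothing is assumed about the isotropy of $G$, the type of the pair $(G,\text{stabilizer})$, or the size of the residue fields, and the stabilizers need not descend to $R$. The hypothesis on the Weyl group is empty if $R$ contains $\bQ$ or if the stabilizers are tori. To our knowledge, the theorem is new already for toral stabilizers over a discrete valuation ring containing $\bQ$.

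$\bullet$ The difficulty is global. One can find points over the Henselizations of $R$, but $X_K$ need not be rational and need not satisfy weak approximation. Translating by $G(K)$, as one does for torsors, is not enough: the orbit of the given point may contain no integral point at all. To move between orbits we prove the following result, which requires neither good reduction nor tameness.

\begin{thm}[a special case of Theorem~\ref{approx}]\label{intro-approx}
Let $K$ be a field with a rank one valuation and Henselization $K^h$. Let $X$ be a homogeneous space with connected reductive stabilizers under a reductive $K$-group $G$, and let $x\in X(K)$. Let $\eta\colon\bG_{m,K^h}\to G_{K^h}$ be a cocharacter such that $\eta(\mu_n)$ fixes $x$. For every $a\in (K^h)^\times$, the $G(K^h)$-orbit of the point $\eta(a^{1/n})\,x\in X(K^h)$ meets $X(K)$.
\end{thm}

The cocharacter $\eta$ is given only locally, and $G$ may well be anisotropic over $K$.

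$\bullet$ Since all valuation rings are allowed, Theorem~\ref{intro-main} has consequences in every dimension. Over any domain, a rational section yields Zariski local sections on a blow-up; over a regular domain, it yields Nisnevich local sections (Corollary~\ref{blowup}).

$\bullet$ We do \emph{not} prove $(\star)$ for non-Henselian regular local rings of dimension $\geq 2$. Nor do we treat disconnected stabilizers, or residue characteristics dividing the order of the Weyl group. The case of torsors is an input to our proof, and we do not reprove it.

\subsection{Known cases}
The following results on $(\star)$ are the closest to ours.
\begin{enumerate}[label=(\roman*)]
\item For torsors, the case of semilocal Dedekind rings is due to Nisnevich \cite{Nis84} and Guo \cite{Guo22}, that of valuation rings to Guo \cite{Guo24}, and that of semilocal Pr\"ufer domains to Guo--Liu \cite{GL23}.
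\item For torsors in higher dimension, the equicharacteristic case is due to Fedorov--Panin \cite{FP15} and Panin \cite{Pan20}. After the constant case \cite{GL23} and the totally isotropic case \cite{CF23}, Liu \cite{Liu26} settled all unramified regular local rings.
\item For projective homogeneous spaces, $(\star)$ is immediate over Pr\"ufer domains by properness. Over regular local rings, the case of quadrics was conjectured by Colliot-Th\'el\`ene \cite{CT79}; see \cite{Pan09}, \cite{PG26}, \cite{Tur26}, and see \cite{PP15} for exceptional groups.
\item For a homogeneous space $X$ defined over a perfect field $k$, Florence \cite{Flo06} proved that $X(k(\!(t)\!))\neq\emptyset$ implies $X(k)\neq\emptyset$. Over number fields, the question can be approached through Borovoi's results on weak approximation \cite{Bor08}, which rest on class field theory. Generically trivial homogeneous spaces are also the topic of the thesis \cite{Ley99}.
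\end{enumerate}
Of these we use only \cite[Theorem~A.1]{GL23}: \emph{over a semilocal Pr\"ufer domain, every generically trivial torsor under a reductive group scheme is trivial.}

\subsection{Outline of the proof of Theorem~\ref{intro-main}}
Suppose that $R$ is a valuation ring of rank one. We first show (Theorem~\ref{local}) that, up to $G(K^h)$, every point of $X(K^h)$ is obtained from an integral point by finitely many moves $x\mapsto\eta(a^{1/n})x$. This local result is in the spirit of the loop torsors of Gille--Pianzola \cite{GP13} and Gille \cite{Gil24}. It remains to perform each move over $K$, that is, to prove Theorem~\ref{intro-approx}.

The $G(K)$-orbits on $X(K)$ are classified by $\ker(H^1(K,H)\to H^1(K,G))$, where $H$ is the stabilizer of $x$. We arrange that $\eta(\mu_n)$ lies in a $K$-torus $T\subset H$. Over a finite subextension $L\subset K^h$, the move is then a Kummer class in $H^1(L,T)$ that dies in $G$. Its corestriction to $K$ has the right local behaviour, but it has no reason to die in $G$, because the map $H^1(-,T)\to H^1(-,G)$ is not additive: the Galois conjugates of the class interact.

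The key point is that this interaction disappears when $L$ is taken large enough \emph{inside} $K^h$. By a theorem of F.~K.~Schmidt, the decomposition fields of two distinct extensions of the valuation generate the separable closure. Hence $T$ splits over the relevant composita of $L$ with its conjugates (Lemma~\ref{schmidt}). We then deform the corestricted class to the trivial one along the affine line, and this splitting shows that the induced family of $G$-torsors is unramified, hence constant (Proposition~\ref{twist}). The idea of comparing torsors through an unramified family over the line comes from Gille's proof of the norm principle \cite{Gil97}. The induction on the Krull dimension and the approximation of maximal tori follow \cite[Appendix~A]{GL23}.

\subsection{Notations and conventions}\label{conv}
Reductive group schemes have connected fibres. Let $G$ be a reductive group scheme over a domain $A$. A \emph{homogeneous space} under $G$ will always mean an $A$-scheme $X$ with a left $G$-action that, \'etale locally on $A$, is isomorphic to $G/H$ for a closed reductive subgroup scheme $H$. Such an $X$ is smooth and affine \cite[Theorem~9.4.1]{Alp14}. We call $X$ \emph{tame} if the order of the Weyl group of $H$ is invertible in $A$. We write $H_x$ for the stabilizer of a point $x$, and $X^*(T)$, $X_*(T)$ for the geometric character and cocharacter lattices of a torus $T$. We use the following standard facts.

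\begin{enumerate}[label=(\alph*)]
\item\label{orbits} For $x,x'\in X(A)$, let $\delta_x(x')$ be the class of the $H_x$-torsor $\{g: gx=x'\}$. Then $\delta_x$ induces a bijection
\[
G(A)\backslash X(A)\ \xrightarrow{\ \sim\ }\ \ker\bigl(H^1(A,H_x)\to H^1(A,G)\bigr).
\]
For $a\in A^\times$, let $(a)$ be the fppf $\mu_n$-torsor of $n$-th roots of $a$. If $\eta\colon \bG_m\to G$ is such that $\varphi=\eta|_{\mu_n}$ factors through $H_x$, then $\eta(a^{1/n})x$ descends to a point of $X(A)$, and its class under $\delta_x$ is $\varphi_*(a)$.

\item\label{regular} For $\xi\in\Lie(G^{\ad})$, let $\disc(\xi)$ be the coefficient of $t^r$ in the characteristic polynomial of $\ad\,\xi$, where $r$ is the rank of $G^{\ad}$. This $G$-invariant polynomial restricts, up to sign, to the product of the differentials of the roots on the Lie algebra of a maximal torus of $G^{\ad}$. That product is nonzero on every fibre. If $\disc(\xi)$ is a unit, then $\xi$ lies in the Lie algebra of a unique maximal torus of $G^{\ad}$ \cite[XIV, 3.9 and 3.18]{SGA3}. We let $T_\xi\subset G$ be its preimage. The formation of $T_\xi$ commutes with base change and conjugation.

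\item\label{open} Over a Henselian valued field $F$, a smooth morphism of varieties is open on $F$-points \cite[\S3.1]{GGM14}.

\item\label{fixed} The fixed locus of a group of multiplicative type acting on a smooth affine scheme is smooth \cite[A.8.10]{CGP15}.
\end{enumerate}

\section{Corestriction of Kummer classes}

The main result of this section is the following criterion for a corestricted class to die in a reductive group. For field extensions $K\subset L_0\subset L$ with $L/K$ finite separable, write
\[
L\otimes_KL=(L\otimes_{L_0}L)\times\textstyle\prod_j M_j
\]
with fields $M_j$. We say that $L/L_0$ \emph{separates} a $K$-torus $T$ if $T$ splits over every $M_j$.

\begin{prop}\label{twist}
Let $G$ be a reductive group over a field $K$, and fix
\begin{itemize}
\item[--] a $K$-torus $T\subset G$ and an extension $L/L_0$ that separates $T$;
\item[--] a cocharacter $\eta\colon \bG_{m,L_0}\to G_{L_0}$ such that $\varphi=\eta|_{\mu_n}$ factors through $T_{L_0}$;
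\item[--] an element $\lambda\in L^\times$ with $K(\lambda)=L$.
\end{itemize}
Then $\cores_{L/K}\varphi_*(\lambda)\in H^1(K,T)$ has trivial image in $H^1(K,G)$.
\end{prop}

\begin{proof}
We may assume that $\lambda\neq1$. Put $f=1+(\lambda-1)t\in L[t]$. Its zero $\theta=1/(1-\lambda)$ generates $L$ over $K$, so it defines a closed point $z\in\bA^1_K$ with residue field $L$, distinct from $0$ and $1$. Consider
\[
c=\cores_{L/K}\varphi_*(f)\in H^1(\bA^1_K\setminus\{z\},T).
\]
Its fibre at $0$ is trivial, and its fibre at $1$ is the class in question.

The completed local field at $z$ is $\widehat K=L(\!(u)\!)$, where $t=\theta+u$. We have
\[
\widehat K\otimes_KL=B\times\textstyle\prod_jM_j(\!(u)\!),\qquad\text{where}\quad B=\widehat K\otimes_{L_0}L.
\]
Corestriction commutes with base change, so $c_{\widehat K}$ is a sum of corestrictions from these factors. The factors $M_j(\!(u)\!)$ contribute nothing, by Hilbert's Theorem~90. The two $L_0$-algebra structures on $B$ agree, so $\varphi_B$ is the base change of $\varphi_{\widehat K}$. Therefore
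\[
c_{\widehat K}=\varphi_*\bigl(N_{B/\widehat K}(f)\bigr).
\]
The composite $\mu_n\to T\to G$ factors over $\widehat K$ through $\bG_m$, so this class dies in $H^1(\widehat K,G)$.

By formal gluing with the trivial torsor over $L[\![u]\!]$, the $G$-torsor induced by $c$ extends to a $G$-torsor $E$ over $\bA^1_K$. Over a separable closure $K^s$, the torus $T$ splits, so $E$ becomes generically trivial. It then reduces to a Borel subgroup over $\bA^1_{K^s}$, by the valuative criterion, and hence is trivial there. The Raghunathan--Ramanathan theorem \cite[Theorem~1.1]{RR84} says that a $G$-torsor over $\bA^1_K$ that is trivial over $\bA^1_{K^s}$ is pulled back from $K$. Thus $E|_{t=1}\simeq E|_{t=0}$ is trivial.
\end{proof}

Separating extensions can be found inside Henselizations.

\begin{lemma}\label{schmidt}
Let $V$ be a valuation ring with fraction field $K$, and let $K^h$ be the Henselization of $K$. Let $T$ be a $K$-torus that extends to a torus over $V_{\fq}$ for every nonmaximal prime $\fq\subset V$. For every finite subextension $L_0$ of $K^h/K$, there is a finite subextension $L\supset L_0$ of $K^h/K$ such that $L/L_0$ separates $T$.
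\end{lemma}

\begin{proof}
Let $\Pi=\Gal(K^s/K)$, and let $N\subset\Pi$ be the open subgroup acting trivially on $X^*(T)$. The field $K^h$ is the fixed field of the decomposition group $D$ of a valuation $v$ of $K^s$ above $V$. We claim that
\[
D\cap\sigma D\sigma^{-1}\subset N\qquad\text{for every }\sigma\in\Pi\setminus D.
\]
The valuations $v$ and $\sigma v$ are distinct extensions of the same valuation, hence are incomparable. Let $w$ be their finest common coarsening. It lies above $V_\fq$ for some nonmaximal $\fq$, possibly zero. The fixed field $M$ of $D\cap\sigma D\sigma^{-1}$ is Henselian for both $v$ and $\sigma v$. The residue field of $M$ at $w$ therefore carries two independent nontrivial Henselian valuations. By F.~K.~Schmidt's theorem \cite[Theorem~4.4.1]{EP05}, such a field is separably closed. Thus $\Gal(K^s/M)$ lies in the inertia group of $w$. This inertia group acts trivially on $X^*(T)$, because $T$ extends over $V_\fq$. The claim follows.

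Put $U_0=\Gal(K^s/L_0)$. For an open subgroup $U$ with $D\subset U\subset U_0$, the set
\[
C_U=\{(\sigma,\tau)\in(\Pi\setminus U_0)\times(\Pi\setminus N)\ :\ \tau\in U\text{ and }\sigma^{-1}\tau\sigma\in U\}
\]
is compact. These sets form a filtered family, whose intersection is empty by the claim. So some $C_U$ is empty; let $L$ be the fixed field of $U$. The fields $M_j$ are the composita $L\cdot\sigma L$ with $\sigma\notin U_0$, and their absolute Galois groups $U\cap\sigma U\sigma^{-1}$ lie in $N$.
\end{proof}

\section{Homogeneous spaces over a Henselian valued field}

In this section we show that, over a Henselian field, every point is reached from an integral point along the orbit of a split torus.

\begin{thm}\label{local}
Let $O$ be a Henselian valuation ring of rank one with fraction field $F$. Let $X$ be a tame homogeneous space under a reductive $O$-group scheme $G$. For every $x\in X(F)$, there are
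\begin{itemize}
\item[--] commuting cocharacters $\eta_1,\dots,\eta_d$ of $G$, integers $n_i\geq1$, and elements $a_i\in F^\times$, and
\item[--] a point $y\in X(O)$ that is fixed by every $\eta_i(\mu_{n_i})$,
\end{itemize}
such that
\[
x\in G(F)\cdot\eta_1(a_1^{1/n_1})\cdots\eta_d(a_d^{1/n_d})\,y.
\]
\end{thm}

\subsection{Setup}
Let $k$ be the residue field of $O$ and $\Gamma$ its value group. Let $F^{\sh}\subset F^t\subset\ov F$ be the maximal unramified extension, the maximal tame extension, and an algebraic closure of $F$. Let $O^{\sh}\subset O^t\subset\ov O$ be their valuation rings; all three are strictly Henselian. The value group of $\ov F$ is $\ov\Gamma=\Gamma\otimes\bQ$. The group $\Pi=\Aut(\ov F/F)$ acts on the set $G(\ov F)/G(\ov O)$, whose base point we denote by $o$. For an $\ov O$-torus $T$, we identify $T(\ov F)/T(\ov O)$ with the $\bQ$-vector space $X_*(T)\otimes\ov\Gamma$.

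We begin by making $x$ integral in a Galois invariant way. This is the only place where tameness is used.

\begin{lemma}\label{barycentre}
There are a torus $T_0\subset G_{O^{\sh}}$ and an element $g\in G(F^t)\,T_0(\ov F)$ such that $g^{-1}x\in X(\ov O)$ and $go$ is fixed by $\Pi$.
\end{lemma}

\begin{proof}
Let $Y\to X$ be the scheme of maximal tori of the universal stabilizer. It is smooth and affine over $O$, and $G$ acts on it \'etale locally transitively, with smooth stabilizers. Choose a maximal $F$-torus $T\subset H_x$, so that $\wt x=(x,T)\in Y(F)$. Choose any point $\wt y=(y_0,T_0)\in Y(O^{\sh})$. Its stabilizer $N_0$ is the normalizer of the split torus $T_0$ in $H_{y_0}$, and $N_0/T_0$ is the constant Weyl group.

The transporter from $\wt y$ to $\wt x$ is an $N_0$-torsor over $F^t$. The absolute Galois group of $F^t$ is pro-$p$ if $k$ has characteristic $p>0$, and is trivial otherwise. By tameness, the induced $N_0/T_0$-torsor is trivial. Hilbert's Theorem~90 then gives a $g_1\in G(F^t)$ with $g_1\wt y=\wt x$.

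The set
\[
\mathcal A=\{go\ :\ g\in G(\ov F),\ g^{-1}\wt x\in Y(\ov O)\}
\]
is $\Pi$-stable. Since $G(\ov O)$ is transitive on $Y(\ov O)$ and $N_0(\ov F)=T_0(\ov F)N_0(\ov O)$, we have
\[
\mathcal A=g_1T_0(\ov F)\,o=T(\ov F)\,g_1o.
\]
Thus $\mathcal A$ is an affine space under the $\bQ$-vector space $X_*(T)\otimes\ov\Gamma$, on which $\Pi$ acts by affine maps. The orbit of $g_1o$ is finite, and its barycentre is the desired fixed point.
\end{proof}

The next lemma is a form of tame descent in Bruhat--Tits theory. We include a proof because the valuation need not be discrete or complete.

\begin{lemma}\label{descent}
For $g$ as in Lemma~\ref{barycentre}, there are a split $O$-torus $S\subset G$ and an $s\in S(\ov F)$ with $go=so$.
\end{lemma}

\begin{proof}
Put $b=go$. We show successively that $b$ is a translate of $o$ by a torus defined over $O^t$, over $O^{\sh}$, and over $O$.

\emph{Step 1.} Enlarge $T_0$ to a maximal torus of $G_{O^{\sh}}$, and write $g=g_1\tau$ with $g_1\in G(F^t)$ and $\tau\in T_0(\ov F)$. The Bruhat decomposition relative to two points of an apartment \cite[7.3.4, 7.4.18]{BT72}, applied to the split group $G_{F^t}$, gives
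\[
G(F^t)=G(O^t)\cdot N_G(T_0)(F^t)\cdot\bigl(G(F^t)\cap\tau G(\ov O)\tau^{-1}\bigr).
\]
Hence $b\in T_1(\ov F)\,o$ for a $G(O^t)$-conjugate $T_1$ of $T_0$.

\emph{Step 2.} Put $\fg=\Lie(G^{\ad})$ and
\[
\fj=\{\xi\in\fg\otimes O^t\ :\ \Ad(g^{-1})\xi\in\fg\otimes\ov O\}.
\]
This $O^t$-module depends only on $b$, so it is $\Pi$-stable. By Step~1, it contains the Lie algebra of the image of $T_1$ in $G^{\ad}$. The residue field of $O^t$ is infinite, so $\fj$ contains a $\xi$ whose discriminant is a unit. This $\xi$ is defined over a finite tame Galois extension of $F^{\sh}$. The Galois group of that extension has order invertible in $O$ and acts trivially on the residue field. Averaging over it does not change the reduction of $\xi$, so we may assume that $\xi\in\fg\otimes O^{\sh}$.

Let $T_2=T_\xi\subset G_{O^{\sh}}$. The element $\Ad(g^{-1})\xi$ is integral and has unit discriminant. By \S\ref{conv}\,\ref{regular}, the torus $g^{-1}T_2g$ extends to a maximal $\ov O$-torus, and so it is $G(\ov O)$-conjugate to $T_2$. It follows that
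\[
g\in N_G(T_2)(\ov F)\,G(\ov O)=T_2(\ov F)\,G(\ov O).
\]
Thus $b=s_2o$ with $s_2\in T_2(\ov F)$.

\emph{Step 3.} Let $P_2\supset T_2$ be the parabolic $O^{\sh}$-subgroup whose roots are those $\alpha$ with $|\alpha(s_2)|\geq1$. The group $P_2(O^{\sh})$ fixes $b$. The image of $\fj\cap(\fg\otimes O^{\sh})$ in $\fg\otimes k^s$ is the sum of the zero weight space and the root spaces of $P_2$. Let $J\subset G(k^s)$ be the reduction of the stabilizer of $b$ in $G(O^{\sh})$. Then $J$ contains $P_2(k^s)$ and preserves that subspace, so $J=P_2(k^s)$ by the Bruhat decomposition.

Since $J$ is Galois stable, the special fibre of $P_2$ descends to $k$. Lift it to a parabolic $O$-subgroup $P\subset G$. Choose a Levi subgroup $M\subset P$, with radical $Z$, and let $U$ be the unipotent radical of the opposite parabolic. As $P$ and $P_2$ have the same special fibre, $P_2=uPu^{-1}$ for some $u\in U(O^{\sh})$.

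The group $P(O^{\sh})$ fixes $u^{-1}b$, and it conjugates $u^{-1}T_2u$ to a maximal torus $T_3$ of $M_{O^{\sh}}$. So $u^{-1}b=so$ with $s\in T_3(\ov F)$ and $|\alpha(s)|=1$ for all roots $\alpha$ of $M$. We may therefore take $s\in Z(\ov F)$. For $\sigma\in\Pi$, the element $(us)^{-1}\sigma(us)$ lies in $(U\rtimes M)(\ov O)$. Projecting to $M$, we see that the class of $s$ in $X_*(Z)\otimes\ov\Gamma$ is $\Pi$-invariant. So we may take $s\in S(\ov F)$, where $S$ is the maximal split $O$-subtorus of $Z$.

Now $so$ is $\Pi$-fixed, and $\sigma\mapsto u^{-1}\sigma(u)$ is a continuous cocycle of $\Gal(k^s/k)$ with values in
\[
U_1=U(O^{\sh})\cap sU(\ov O)s^{-1}=\textstyle\prod_\alpha U_\alpha\bigl(O^{\sh}\cap\alpha(s)\ov O\bigr),
\]
the product being over the roots of $U$. The standard filtration of $U$ with vector group quotients \cite[XXVI, 2.1]{SGA3} induces a finite filtration of $U_1$. Its graded pieces are $O^{\sh}$-modules with a continuous semilinear Galois action, so they have trivial $H^1$. Hence the cocycle is a coboundary, and we may take $u\in U(O)$. Then $b=(usu^{-1})o$, and the torus $uSu^{-1}$ is as required.
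\end{proof}

\begin{proof}[Proof of Theorem~\ref{local}]
By the two lemmas, $s^{-1}x\in X(\ov O)$ for some $s\in S(\ov F)$, where $S\subset G$ is a split $O$-torus. This property depends only on the homomorphism $X^*(S)\to\ov\Gamma$ defined by $s$. Choose a basis of $X^*(S)$ adapted to the preimage of $\Gamma$, and let $\eta_1,\dots,\eta_d$ be the dual basis. We may then assume that $s=\prod_i\eta_i(b_i)$, where $b_i^{n_i}=a_i\in F^\times$ and the values of the $b_i$ define an injection $\bigoplus_i\bZ/n_i\hookrightarrow\ov\Gamma/\Gamma$.

Put $\mu=\prod_i\mu_{n_i}\subset S$ and $F'=F(b_1,\dots,b_d)$. The monomials $\prod_i b_i^{e_i}$ with $0\leq e_i<n_i$ have values in distinct cosets of $\Gamma$. So they form a basis of $F'$, and $\Spec F'$ is a $\mu$-torsor over $F$. We normalize the action so that $\zeta\in\mu$ carries $s$ to $\zeta^{-1}s$. For the same reason, the valuation ring $O'$ of $F'$ is graded by $\bigoplus_i\bZ/n_i$. Its part of degree zero is $O$, and its other parts lie in the maximal ideal. Thus $\mu$ acts on $\Spec O'$ and fixes the closed point $\Spec k$.

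The point $y'=s^{-1}x$ is a $\mu$-equivariant morphism $\Spec O'\to X$, so its reduction lies in $X^\mu(k)$. By \S\ref{conv}\,\ref{fixed} and Hensel's lemma, this reduction lifts to a $y\in X^\mu(O)$.

We claim that $y'=uy$ for a $u\colon\Spec O'\to G$ that is equivariant for the conjugation action of $\mu$ on $G$. The point $y'$ is defined over a graded $O$-subalgebra $B\subset O'$ generated by finitely many homogeneous elements. This $B$ is finite free over $O$ and local with residue field $k$. The transporter $E$ from $y$ to $y'$ is a smooth affine $B$-scheme with a compatible $\mu$-action, and $1\in E(k)$ is a fixed point. As $\mu$ is linearly reductive, this point extends, through successive square zero thickenings, to an equivariant section over the Artinian ring $B\otimes_Ok$. In other words, the smooth $O$-scheme $(\mathrm{Res}_{B/O}E)^\mu$ has a $k$-point. So it has an $O$-point, which proves the claim.

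The element $h=sus^{-1}\in G(F')$ is $\mu$-invariant, hence lies in $G(F)$. Finally, $x=sy'=suy=h\cdot sy$.
\end{proof}

\section{Approximation along orbits of split tori}

We now show that the local moves in Theorem~\ref{local} can be carried out globally.

\subsection{Setup}\label{setup}
Let $R$ be a semilocal Pr\"ufer domain of finite positive Krull dimension, with fraction field $K$. Its spectrum is finite, so prime avoidance gives a $\varpi\in R$ that lies in all the maximal ideals and in no other prime. Put $R'=R[1/\varpi]$. This is a semilocal Pr\"ufer domain of smaller dimension. For a maximal ideal $\fm\subset R$, let
\begin{itemize}
\item[--] $V_\fm$ be the Henselization of $R_\fm$, and $K_\fm$ its fraction field;
\item[--] $W_\fm=V_\fm[1/\varpi]$, a Henselian valuation ring, and $F_\fm$ its residue field;
\item[--] $O_\fm\subset F_\fm$ be the image of $V_\fm$, a Henselian valuation ring of rank one.
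\end{itemize}
We give $F_\fm$ the topology defined by $O_\fm$. If $\dim R=1$, then $R'=K$ and $F_\fm=W_\fm=K_\fm$.

\begin{thm}\label{approx}
Let $X$ be a homogeneous space under a reductive $R'$-group scheme $G$, and let $x\in X(R')$. Fix a maximal ideal $\fm\subset R$ and put $F=F_\fm$. Let $\eta\colon\bG_{m,F}\to G_F$ be a cocharacter such that $\eta(\mu_n)$ fixes $x_F$, and let $a\in F^\times$. Then there is an $x'\in X(R')$ such that
\[
x'_F\in G(F)\cdot\eta(a^{1/n})\,x_F\qquad\text{and}\qquad x'_{F_\fn}\in G(F_\fn)\cdot x_{F_\fn}\ \text{ for all maximal }\fn\neq\fm.
\]
\end{thm}

The proof uses two lemmas.

\begin{lemma}\label{dense}
The image of $R'^\times$ in $\prod_\fm F_\fm^\times$ is dense.
\end{lemma}

\begin{proof}
For every $N$ we have $R/\varpi^N=\prod_\fm V_\fm/\varpi^N=\prod_\fm O_\fm/\varpi^N$, so $R'$ has dense image in $\prod_\fm F_\fm$. An element of $R'$ with nonzero image in every $F_\fm$ lies in no prime of $R'$, so it is a unit.
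\end{proof}

\begin{lemma}\label{torus}
Let $H$ be a reductive $R'$-group scheme and put $F=F_\fm$. Every homomorphism $\varphi\colon\mu_{n,F}\to H_F$ is $H(F)$-conjugate to one that factors through $T_F$ for a maximal $R'$-torus $T\subset H$.
\end{lemma}

\begin{proof}
We first recall why the image of $\varphi$ lies in a maximal $F$-torus. Over $\ov F$, write this image as $\mu'\times\mu''$, with $\mu'$ \'etale and $\mu''$ connected. The cyclic group $\mu'$ lies in a torus, so it is contained and central in $C=Z_H(\mu')^\circ$. The group $\mu''$ is contained and central in the smooth connected group $Z_C(\mu'')^\circ$. Being of multiplicative type, it lies in a torus of that group, and so in a maximal torus of $C$. The latter also contains $\mu'$. By conjugacy, every maximal torus of the smooth group $Z_H(\varphi)^\circ$ is maximal in $H$ and contains the image of $\varphi$. Let $T_1$ be one that is defined over $F$.

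Put $\fh=\Lie(H^{\ad})$, a free $R'$-module with basis $e_1,\dots,e_m$. Let $\Omega\subset\fh\otimes F$ be the set of those $\xi$ with $\disc(\xi)\neq0$ for which $T_\xi$ is $H(F)$-conjugate to $T_1$. It is nonempty, because $F$ is infinite. It is open, by \S\ref{conv}\,\ref{open} applied to the orbit map from $H_F$ to the variety of maximal tori. By Lemma~\ref{dense}, there are a $\xi_0\in\fh$ and an $N$ such that
\[
\xi(c)=\xi_0+\varpi^N\textstyle\sum_ic_ie_i
\]
maps into $\Omega$ for all $c\in R^m$.

The polynomial $\disc\xi(c)$ in the variables $c_i$ is nonzero modulo each of the finitely many maximal ideals $\fq\subset R'$. The powers of $\varpi$ are pairwise distinct modulo each $\fq$. So, modulo $\fq$, this polynomial vanishes at $O(\ell^{m-1})$ of the $\ell^m$ points of $\{\varpi,\dots,\varpi^\ell\}^m$. For large $\ell$, we find a $c$ with $\disc\xi(c)\in R'^\times$, and we take $T=T_{\xi(c)}$.
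\end{proof}

\begin{proof}[Proof of Theorem~\ref{approx}]
Conjugating $\eta$ by $H_x(F)$ does not change the $G(F)$-orbit of $\eta(a^{1/n})x_F$. By Lemma~\ref{torus}, we may thus assume that $\varphi=\eta|_{\mu_n}$ factors through $T_F$ for a maximal $R'$-torus $T\subset H_x$.

\emph{Step 1: the field $L$.} Put $W=W_\fm$. As $W$ is Henselian, $\varphi$ lifts uniquely to a homomorphism $\mu_{n,W}\to T_W$, still denoted by $\varphi$. Its centralizer $C\subset G_W$ is smooth and affine, so the scheme of homomorphisms $\bG_m\to C$ is smooth \cite[XI, 4.2]{SGA3}. Hence $\eta$ lifts to a cocharacter of $C$, still denoted by $\eta$. The homomorphism $\eta|_{\mu_n}\cdot\varphi^{-1}$ is trivial on the closed fibre, hence trivial \cite[IX, 6.5]{SGA3}. So $\eta|_{\mu_n}=\varphi$ over $W$.

The generic fibre of $\eta$ is defined over a finite subextension $L_0$ of $K_\fm/K$. By Lemma~\ref{schmidt} applied to $R_\fm$, there is a finite subextension $L\supset L_0$ of $K_\fm/K$ such that $L/L_0$ separates $T_K$.

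The integral closure $R_L$ of $R$ in $L$, together with $\varpi$, is again as in Setup~\ref{setup}. We write $L_\fM$, $V_\fM$, $F_\fM$ for the objects attached to a maximal ideal $\fM\subset R_L$. Let $\fM_0$ be the maximal ideal determined by $L\subset K_\fm$, so that $L_{\fM_0}=K_\fm$ and $F_{\fM_0}=F$.

\emph{Step 2: the torsor.} Since $R'$ is normal, $T$ splits over a finite \'etale cover. So there is an exact sequence of $R'$-tori
\[
1\to T\to P\to Q\to1
\]
with $P$ quasi-trivial. Let $\partial$ be its connecting map. The permutation lattice $X_*(P)$ has trivial Galois $H^1$, so the composite $\mu_{n,L}\to T_L\to P_L$ extends to a cocharacter of $P_L$. Passing to quotients gives a cocharacter $\chi\colon\bG_{m,L}=\bG_{m,L}/\mu_n\to Q_L$ such that
\[
\partial\chi(b)=\varphi_*(b)
\]
for every unit $b$ of an $L$-algebra. Both cocharacters extend from $K_\fm$ to the normal ring $W$, so the same formula holds over $F$.

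By \S\ref{conv}\,\ref{open}, the kernel of $\partial\colon Q(F_\fn)\to H^1(F_\fn,T)$ is an open subgroup for every maximal $\fn\subset R$. Fix a large $N$. By Lemma~\ref{dense} for $R_L$, there is a $\lambda\in R_L[1/\varpi]^\times$ such that
\begin{itemize}
\item[--] the image of $\lambda$ in $F$ lies in $a(1+\varpi^NO_\fm)$, and
\item[--] $\lambda\in1+\varpi^NV_\fM$ for all $\fM\neq\fM_0$.
\end{itemize}
These properties persist after adding $\varpi^e\theta$, where $\theta\in R_L$ is a primitive element of $L/K$ and $e$ is large. So we may also assume that $K(\lambda)=L$. Put
\[
q=N_{L/K}(\chi(\lambda))\in Q(K).
\]
The conjugates of $\lambda$ are units in the integral closure of $R'$ in $K^s$. Hence $q$ is a point of $Q$ over that integral closure, and $q\in Q(R')$ by normality.

The generic fibre of $\partial q\in H^1(R',T)$ is $\cores_{L/K}\varphi_*(\lambda)$. By Proposition~\ref{twist}, the $G$-torsor induced by $\partial q$ is generically trivial. So it is trivial, by \cite[Theorem~A.1]{GL23}. By \S\ref{conv}\,\ref{orbits}, there is an $x'\in X(R')$ such that $\delta_x(x')$ is the image of $\partial q$.

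\emph{Step 3: the local classes.} For a maximal ideal $\fn\subset R$, we have $L\otimes_KK_\fn=\prod_{\fM\mid\fn}L_\fM$. Hence
\[
q=\textstyle\prod_{\fM\mid\fn}q_\fM\quad\text{in }Q(W_\fn),\qquad\text{where}\quad q_\fM=N_{L_\fM/K_\fn}(\chi(\lambda)).
\]
Suppose that $\fM\neq\fM_0$. The value at $q_\fM$ of any geometric character of $Q$ is a product of powers of $K_\fn$-conjugates of $\lambda\in L_\fM$, so it is congruent to $1$ modulo $\varpi^N$. For $N$ large, the image of $q_\fM$ in $Q(F_\fn)$ therefore lies in the kernel of $\partial$. Likewise, the image of $q_{\fM_0}=\chi(\lambda)$ in $Q(F)$ agrees with $\chi(a)$ modulo the kernel of $\partial$. Thus $\partial q$ restricts to $\varphi_*(a)$ over $F$, and to the trivial class over $F_\fn$ for $\fn\neq\fm$. By \S\ref{conv}\,\ref{orbits}, the point $x'$ lies in the required orbits.
\end{proof}

\section{Homogeneous spaces over a semilocal Pr\"ufer domain}

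In this section we combine Theorems~\ref{local} and~\ref{approx} to prove the main result, and then record some consequences.

\begin{thm}\label{main}
Let $R$ be a semilocal Pr\"ufer domain with fraction field $K$, and let $X$ be a tame homogeneous space under a reductive $R$-group scheme $G$. If $X(K)\neq\emptyset$, then $X(R)\neq\emptyset$.
\end{thm}

\begin{proof}
The ring $R$ is the filtered union of the rings $R\cap K_0$, where $K_0\subset K$ is a finitely generated subfield. These are semilocal Pr\"ufer domains of finite Krull dimension \cite[Lemma~2.1(v)]{GL23}. By a limit argument, we may assume that $\dim R$ is finite. We argue by induction on it, the case of a field being trivial. In the notation of Setup~\ref{setup}, the induction hypothesis gives an $x\in X(R')$.

Fix a maximal ideal $\fm$, put $F=F_\fm$, and apply Theorem~\ref{local} to $x_F$. With its notation, put
\[
x_j=\Bigl(\,\prod_{i>j}\eta_i(a_i^{1/n_i})\Bigr)y\in X(F)\qquad\text{for }0\leq j\leq d.
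\]
Then $x_F\in G(F)x_0$ and $x_d=y\in X(O_\fm)$. Moreover, $\eta_j(\mu_{n_j})$ fixes $x_{j-1}$, and $x_j=\eta_j(a_j^{-1/n_j})x_{j-1}$. Suppose that $x_F=gx_{j-1}$ with $g\in G(F)$. Theorem~\ref{approx}, applied to $g\eta_jg^{-1}$ and $a_j^{-1}$, replaces $x$ by an $R'$-point whose image lies in $G(F)x_j$, without changing the orbits at the other maximal ideals. Doing this for every $j$ and then for every $\fm$, we arrange that
\[
x_{F_\fm}\in G(F_\fm)\,X(O_\fm)\qquad\text{for all }\fm.
\]
As $V_\fm$ is Henselian and $X$ is smooth and affine, $O_\fm$-points of $X$ lift to $V_\fm$. As $W_\fm$ is Henselian and transporters are smooth, we obtain
\[
x=g_\fm y_\fm\ \text{ in }X(W_\fm),\qquad\text{with } g_\fm\in G(W_\fm)\text{ and }y_\fm\in X(V_\fm).
\]

The map $R\to\prod_\fm V_\fm$ is flat and is an isomorphism modulo $\varpi$. By formal gluing, the elements $g_\fm$ glue the trivial $G$-torsors over $R'$ and over $\prod_\fm V_\fm$ to a $G$-torsor over $R$. This torsor is trivial by \cite[Theorem~A.1]{GL23}. That is, there is a $g\in G(R')$ with $g^{-1}g_\fm\in G(V_\fm)$ for all $\fm$. The point $g^{-1}x\in X(R')$ is then integral over every $V_\fm$. Since $X$ is affine, it lies in $X(R)$.
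\end{proof}

\begin{eg}
Let $R$ be a semilocal Pr\"ufer domain with fraction field $K$.
\begin{enumerate}[label=(\roman*)]
\item Let $H\subset G$ be reductive $R$-group schemes such that the order of the Weyl group of $H$ is invertible in $R$. If a $G$-torsor $E$ over $R$ reduces to $H$ over $K$, then it reduces to $H$ over $R$. Indeed, $E/H$ is a tame homogeneous space under $\Aut_G(E)$.

\item Let $G$ be semisimple and simply connected, and let $c$ be an $R$-point of the adjoint quotient $G/\!\!/G$ that is regular semisimple on every fibre. If some element of $G(K)$ has invariants $c$, then so does some element of $G(R)$. Here the stabilizers are tori, so there is no condition on the residue characteristics.
\end{enumerate}
\end{eg}

In higher dimension we obtain the following.

\begin{cor}\label{blowup}
Let $X$ be a tame homogeneous space over a domain $A$, and assume that $X(\Frac A)\neq\emptyset$.
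\begin{enumerate}[label=\textup{(\roman*)}]
\item There is a nonzero finitely generated ideal $I\subset A$ such that $X$ has sections Zariski locally on the blow-up of $\Spec A$ along $I$.
\item If $A$ is regular, then $X$ has a section over the Henselization of every local ring of $A$.
\end{enumerate}
\end{cor}

\begin{proof}
(i) Let $V$ be a valuation ring with $A\subset V\subset\Frac A$. By Theorem~\ref{main}, the scheme $X$ has a point over $V$, hence over a subring $A[a_1/a_0,\dots,a_m/a_0]\subset V$ with $a_i\in A$. The space of such $V$ is quasi-compact, so there are finitely many of these subrings such that every $V$ contains one of them. Let $I$ be the product of the corresponding ideals $(a_0,\dots,a_m)$.

A local ring $B$ of the blow-up is dominated by some $V$; consider one of our subrings contained in $V$. Its ideal $(a_0,\dots,a_m)B$ is invertible, so it is generated by some $a_i$. The element $a_0/a_i\in B$ is a unit in $V$, hence in $B$. Thus $B$ contains the subring, and $X(B)\neq\emptyset$.

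(ii) A regular system of parameters of a local ring of $A$ defines a valuation ring of $\Frac A$ that dominates it and has the same residue field. By Theorem~\ref{main}, the scheme $X$ has a point over that residue field, and Hensel's lemma lifts it.
\end{proof}

Finally, running the moves in the opposite direction gives weak approximation for orbits.

\begin{cor}
Let $R$ be a semilocal Pr\"ufer domain of dimension one with fraction field $K$, whose residue fields at the maximal ideals are perfect of cohomological dimension $\leq1$. Let $X$ be a tame homogeneous space under a reductive $R$-group scheme $G$, with $X(K)\neq\emptyset$. Then the following map is surjective:
\[
X(K)\to\textstyle\prod_\fm G(K_\fm)\backslash X(K_\fm).
\]
\end{cor}

\begin{proof}
By Steinberg's theorem, torsors under connected reductive groups over the residue fields are trivial. By \S\ref{conv}\,\ref{orbits} and Hensel's lemma, each $X(V_\fm)$ is a single $G(V_\fm)$-orbit. Theorem~\ref{main} gives an $x\in X(R)$. By Theorem~\ref{local}, every orbit in $X(K_\fm)$ is reached from that of $x$ by finitely many moves. Theorem~\ref{approx} realizes these over $K$, one maximal ideal at a time.
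\end{proof}

\end{document}
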